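\documentclass[draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\tail}{\mathrm{tail}}
\newcommand{\mincut}{\textrm{min-cut}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mV}{\mathcal{V}}

\begin{document}
\title{A Short Proof of the Cut-Set Bound on Network Function Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In network function computation, the sink of a directed acyclic network must
evaluate a target function of the source inputs, many times and without error.
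Huang, Tan, Yang and Guang bounded the rate of this computation, for every
network and every target function, by a cut-set expression involving a number
of equivalence classes. The existing proofs extend the equivalence relation to
blocks of inputs, count the block classes, and separate pairs of inequivalent
blocks on an enlarged, global cut set. We give a direct proof without these
steps. If the sources not separated by the cut set repeat one symbol each
throughout the block, then the message on the cut set determines an arbitrary
list of subfunctions of the target function, and the bound follows by counting
the lists. We also obtain the reduction of the bound to minimal node-induced
cut sets by a short argument, and show that the bound survives randomization
and a small worst-case error probability.
\end{abstract}

\section{Introduction}

We study the computation of a \emph{target function} at the sink of a directed
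acyclic network. Each argument of the function originates at its own source
node, the links are noiseless and have unit capacity, and every node may apply
arbitrary functions to what it receives. The \emph{computing capacity} measures
how many error-free evaluations the sink can obtain per use of the network.

Cut-set bounds on this capacity were proposed by Appuswamy \emph{et al.}
\cite{Appuswamy11} and by Kowshik and Kumar \cite{Kowshik12}. Huang, Tan, Yang
and Guang \cite{Huang18} showed that those bounds can fail when a source feeds
a cut set without being separated by it. Their main theorem is a corrected
bound that holds for all networks and target functions. Guang, Yeung, Yang and
Li later gave a more compact presentation of its proof
\cite[Sec.~II-B]{Guang19}, and then strengthened the bound through a longer
argument based on partitions of cut sets. Their presentation is the shortest
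we know of, and the recent account of Zhou and Fu \cite[Sec.~III-A]{Zhou26}
follows the same route. We recall that route in Section~\ref{sec:previous}.

In Section~\ref{sec:bound} we prove the theorem of \cite{Huang18}, in full
generality, by a single count. The proof of \cite{Huang18} holds the inputs of
some unseparated sources constant along the block. We do this for \emph{all}
unseparated sources. The sink's output, viewed as a function of the inputs that
do not reach the cut set, is then just a list of $k$ subfunctions of the target
function, where $k$ is the block length. This list can be chosen freely, and
the message on the cut set determines it. The only fact needed about the
network is a short induction.

The underlying ideas are classical. Counting subfunctions goes back at least to
Ne\v{c}iporuk \cite{Neciporuk66}. It is the standard way to bound one-way
communication, where one counts the distinct rows of a function table (see
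\cite{KN97} for background), and the two-node version already appears as
motivation in \cite{Appuswamy11}. Our induction is a basic instance of
functional dependence in networks (see, e.g., \cite{Thakor13}). The
contribution here is the shorter derivation; the bound itself is that of
\cite{Huang18}. Section~\ref{sec:further} records one further consequence of
the derivation.

\section{The Model and the Previous Proofs}

This section fixes the model, which is that of \cite{Huang18}, and describes
how the bound has been proved so far.

\subsection{Function-Computing Network Codes}

A \emph{network} $\mN$ consists of a finite directed acyclic multigraph
$(\mV,\mE)$, a set $S\subset\mV$ of source nodes without incoming edges, and a
sink $\rho\notin S$ to which every node has a path. Paths are directed and may
have length zero. Let $\mA$, $\mB$ and $\mO$ be finite alphabets with
$|\mA|,|\mB|\ge2$, and let $f:\mA^S\to\mO$ be the target function.

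In a $(k,n)$ \emph{network code}, each source $\sigma$ holds a column
$x_\sigma\in\mA^k$, and these columns form the $k\times|S|$ \emph{message
matrix} $x$. Each edge $e$ carries a word $g_e\in\mB^n$. Write $y_v$ for the
data available at node $v$: this is $x_v$ if $v$ is a source, and the tuple of
words on the incoming edges of $v$ otherwise. The code specifies local encoding
functions $h_e$, with
\[
  g_e=h_e(y_{\tail(e)}),
\]
and a decoding function $\varphi$, whose value $\varphi(y_\rho)\in\mO^k$ is the
output. For $E\subseteq\mE$, put $g_E=(g_e:e\in E)$.

The code \emph{computes} $f$ if, for every $x$ and every $j$, entry $j$ of the
output is the value of $f$ on row $j$ of $x$. The \emph{rate} of the code is
$\frac kn\log_{|\mB|}|\mA|$, and the computing capacity $\mC(\mN,f)$ is the
supremum of the rates of the codes that compute $f$.

\subsection{Cut Sets}

An edge set $C$ divides the sources into three classes:
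\begin{itemize}
\item $I_C$, the sources with no path to $\rho$ that avoids $C$;
\item $J_C$, the sources outside $I_C$ with a path to the tail of some edge
  of $C$;
\item $L_C=S\setminus(I_C\cup J_C)$, the remaining sources.
\end{itemize}
We call $C$ a \emph{cut set} if $I_C\ne\emptyset$, and a \emph{global} cut set
if $I_C=S$. The cut sets form the family $\Lambda(\mN)$. When $C$ is fixed, we
drop the subscripts and write an argument of $f$ as $(a,c,d)$, with
$a\in\mA^I$, $c\in\mA^J$ and $d\in\mA^L$. The set $\mA^\emptyset$ has one
element.

\subsection{Structure of the Previous Proofs}
\label{sec:previous}

\begin{definition}[\cite{Huang18}]\label{def:W}
Let $C$ be a cut set and $c\in\mA^J$. Two inputs $a,b\in\mA^I$ are
\emph{$(I,J,c)$-equivalent} if $f(a,c,d)=f(b,c,d)$ for all $d\in\mA^L$. Let
$W_{C,f}$ be the maximum over $c$ of the number of equivalence classes, and set
\begin{equation}\label{eq:mincut}
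  \mincut(\mN,f)=\min_{C\in\Lambda(\mN)}\frac{|C|}{\log_{|\mA|}W_{C,f}},
\end{equation}
where the ratio is read as $+\infty$ if $W_{C,f}=1$.
\end{definition}

Both \cite[Appendix~I]{Huang18} and \cite[Sec.~II-B]{Guang19} show that
\eqref{eq:mincut} bounds the capacity by the following steps.
\begin{enumerate}
\item Extend the equivalence relation to matrices with $k$ rows.
\item Use a product formula to obtain $W_{C,f}^{\,k}$ classes of matrices.
  (The formula is easy; it is stated without proof in \cite{Huang18} and quoted
  in \cite{Guang19}.)
\item Enlarge $C$ to a global cut set by adding the edges that leave
  $S\setminus I$.
\item Use the fact that a global cut set determines what the sink receives, and
  the fact that $g_C$ does not depend on the sources in $L$.
\item Take two inequivalent matrices and an input on $L$ that distinguishes
  them, and cancel the added edges to see that $g_C$ separates the two.
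\end{enumerate}
In the proof below, one lemma takes the place of both facts in step 4). Steps
1), 2), 3) and 5) give way to a single identity, \eqref{eq:key}.

\section{General Cut-Set Bound}
\label{sec:bound}

In this section we restate $W_{C,f}$ as a number of subfunctions, prove the
bound, and reduce the family of cut sets in it.

\subsection{Subfunctions}

Fix a cut set $C$. For $c\in\mA^J$, let
\[
  \mF_c=\{f(a,c,\cdot):a\in\mA^I\},
\]
a set of functions from $\mA^L$ to $\mO$, which we call \emph{subfunctions}.
Definition~\ref{def:W} says that $a$ and $b$ are equivalent exactly when they
give the same subfunction. Thus $W_{C,f}=\max_c|\mF_c|$.

\subsection{Upper Bound}

\begin{lemma}\label{lem:dep}
Fix a network code and an edge set $E$. For every node $v$, the data $y_v$ are
determined by $g_E$ and the inputs of the sources that have a path to $v$
avoiding $E$.
\end{lemma}
\begin{IEEEproof}
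Use induction along a topological order. If $v$ is a source, then $y_v=x_v$.
Otherwise, each incoming edge $e$ of $v$ either lies in $E$, or carries a
function of $y_{\tail(e)}$ and extends every $E$-avoiding path to $\tail(e)$
into an $E$-avoiding path to $v$.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem~1]{Huang18}}]\label{thm:main}
Every network $\mN$ and target function $f$ satisfy
\[
  \mC(\mN,f)\le\mincut(\mN,f).
\]
\end{theorem}
\begin{IEEEproof}
Fix a $(k,n)$ code that computes $f$, a cut set $C$, and $c\in\mA^J$ with
$|\mF_c|=W_{C,f}$. For $a_1,\dots,a_k\in\mA^I$ and $d\in\mA^L$, run the code on
the message matrix with rows
\[
  (a_1,c,d),\ \dots,\ (a_k,c,d).
\]
No source in $L$ reaches a tail of $C$, so by Lemma~\ref{lem:dep} with
$E=\emptyset$, the message $m=g_C$ does not depend on $d$. No source in $I$
reaches $\rho$ avoiding $C$, so by Lemma~\ref{lem:dep} with $E=C$, the output is
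a function $\Phi$ of $m$ and $d$ alone. Hence
\begin{equation}\label{eq:key}
  \big(f(a_1,c,\cdot),\dots,f(a_k,c,\cdot)\big)=\Phi(m,\cdot).
\end{equation}
As $a_1,\dots,a_k$ vary, the left side runs through all of $\mF_c^{\,k}$, while
$m$ takes at most $|\mB|^{n|C|}$ values. Therefore
$W_{C,f}^{\,k}\le|\mB|^{n|C|}$, that is,
$\frac kn\log_{|\mB|}|\mA|\le|C|/\log_{|\mA|}W_{C,f}$.
\end{IEEEproof}

\begin{example}
We illustrate the count on the counterexample of \cite{Huang18}. Three sources
$\sigma_1,\sigma_2,\sigma_3$ each have one edge to a relay $v$ and one edge to
$\rho$, and $v$ has one edge to $\rho$. All alphabets are $\mathbb{F}_2$, and
$f=x_1x_2+x_3$. Rate $2$ is achieved by evaluating one row at $v$ and a second
row at $\rho$.

Let $C$ be the two edges leaving $\sigma_1$. Then $I=\{\sigma_1\}$,
$J=\emptyset$, and the subfunctions are $x_3$ and $x_2+x_3$. By \eqref{eq:key},
the message on $C$ reveals which of the two applies in each row. So
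$2^k\le2^{2n}$, and the capacity is $2$.

Now let $C$ be the edges from $\sigma_1$, $\sigma_3$ and $v$ to $\rho$, so that
$I=\{\sigma_1,\sigma_3\}$ and $J=\{\sigma_2\}$. Treating $x_2$ as a free
variable would give four subfunctions and the false bound $3/2$. The proof does
not allow this: $m$ may change with $x_2$, so $x_2$ has to be fixed as part
of $c$.
\end{example}

\subsection{Simplification of the Upper Bound}

A \emph{cut} is a node set $U$ that contains a source but not $\rho$. It
\emph{induces} the cut set $\mE(U)$ of edges directed from $U$ to
$\mV\setminus U$. For $I\subseteq S$, let $\bar\Lambda^*_I(\mN)$ consist of the
inclusion-minimal members of the family of induced cut sets $C$ with $I_C=I$.
The second theorem of \cite{Huang18} says that these cut sets suffice.

\begin{theorem}[{\cite[Theorem~2]{Huang18}}]\label{thm:reduce}
Every network $\mN$ and target function $f$ satisfy
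\[
  \mincut(\mN,f)=\min_{I\subseteq S}\ \min_{C\in\bar\Lambda^*_I(\mN)}
  \frac{|C|}{\log_{|\mA|}W_{C,f}},
\]
where a minimum over the empty set is $+\infty$.
\end{theorem}

The proof in \cite{Huang18} passes through an auxiliary minimum-cut problem.
Appendix~\ref{app:reduce} shows directly that a minimal cut set is already
induced. Theorem~\ref{thm:main} does not depend on this result.

\section{Further Comments}
\label{sec:further}

For each list $a_1,\dots,a_k$, identity \eqref{eq:key} needs the code to be
correct on only $|\mA|^{|L|}$ message matrices, however large $k$ is. A union
bound therefore extends the count to codes that may err. A \emph{randomized}
$(k,n)$ code is a probability distribution on $(k,n)$ codes, chosen
independently of the inputs; this covers both private and shared randomness. It
has \emph{worst-case error} at most $\epsilon$ if, for every message matrix, all
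$k$ outputs are correct with probability at least $1-\epsilon$.

\begin{proposition}\label{prop:random}
If a randomized $(k,n)$ code has worst-case error at most $\epsilon$, then every
cut set $C$ satisfies
\[
  \big(1-|\mA|^{|L_C|}\epsilon\big)\,W_{C,f}^{\,k}\le|\mB|^{n|C|}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:random}. For fixed $\epsilon<|\mA|^{-|S|}$,
the first factor is bounded below by a positive constant. Taking logarithms
shows that the limit superior of the rates of such codes, as $n\to\infty$, is at
most $\mincut(\mN,f)$. We make no claim about error averaged over a distribution
on the inputs, or about the stronger bound of \cite{Guang19}.

\appendices

\section{Proof of Theorem~\ref{thm:reduce}}
\label{app:reduce}

The right side is a minimum over a subfamily of $\Lambda(\mN)$. So it suffices,
given a cut set $C$ with $I_C=I$, to find $C'\in\bar\Lambda^*_I(\mN)$ with
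$|C'|\le|C|$ and $W_{C',f}\ge W_{C,f}$.

Choose an inclusion-minimal $C'\subseteq C$ with $I_{C'}=I$, and let $U$ be the
set of nodes with no path to $\rho$ that avoids $C'$. Then $U\cap S=I$ and
$\rho\notin U$, so $U$ is a cut. An edge leaving $U$ must lie in $C'$, since
otherwise its tail would reach $\rho$ avoiding $C'$. Thus $\mE(U)\subseteq C'$,
and so $I_{\mE(U)}\subseteq I$. Every path from $I$ to $\rho$ leaves $U$, so in
fact $I_{\mE(U)}=I$. Minimality now gives $C'=\mE(U)$ and
$C'\in\bar\Lambda^*_I(\mN)$.

Finally, $J_{C'}\subseteq J_C$. Let $c\in\mA^{J_C}$ attain $W_{C,f}$, and let
$c'$ be its restriction to $J_{C'}$. Fixing the arguments in
$J_C\setminus J_{C'}$ according to $c$ maps the subfunctions $f(a,c',\cdot)$
onto the subfunctions $f(a,c,\cdot)$. Hence $W_{C',f}\ge W_{C,f}$.
\hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:random}}
\label{app:random}

Fix $c$ with $|\mF_c|=W_{C,f}$, and let $T\subseteq\mA^I$ contain exactly one
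$a$ for each subfunction in $\mF_c$. Call $(a_1,\dots,a_k)\in T^k$ \emph{good}
for a deterministic code if, for every $d\in\mA^L$, the code is correct on the
matrix with rows $(a_j,c,d)$. By the union bound, each list is good with
probability at least $1-|\mA|^{|L|}\epsilon$. So some deterministic code has at
least $(1-|\mA|^{|L|}\epsilon)W_{C,f}^{\,k}$ good lists.

Lemma~\ref{lem:dep} does not assume correctness, so $m$ and $\Phi$ are defined
for this code as in the proof of Theorem~\ref{thm:main}, and \eqref{eq:key}
holds for every good list. Distinct lists in $T^k$ have distinct left sides in
\eqref{eq:key}. Distinct good lists therefore have distinct messages $m$, and
there are at most $|\mB|^{n|C|}$ of these.
\hfill\IEEEQED

\end{document}
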